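# Ideal Gaussian sample approximation for distribution-free conditional quantile inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce nonparametric inference on a conditional quantile function to inference in Gaussian regression with known variances. The function has a known Hölder bound of order $s>0$ in $d$ covariates, and the errors are independent but otherwise arbitrary. We construct pseudo-outcomes and an observable bound on their distance from an exactly Gaussian sample. With this bound, any honest Gaussian confidence procedure based on a local sample of size $n^a$ gains finite-sample coverage under every error distribution. Under standard regularity it loses no first-order efficiency, provided
$$a<\gamma=\frac{2s(3s+d)}{(2s+d)^2}.$$
We prove that no reduction can exceed this exponent. The whole sample can therefore be converted if $s>(1+\sqrt3)d/2$, and cannot if $s<(1+\sqrt3)d/2$. For every $s$ and $d$, we obtain distribution-free pointwise intervals and uniform bands that are asymptotically as short as their Gaussian kernel counterparts.

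## 1 Introduction

A population quantile has confidence intervals (CIs) that are both valid for every distribution and asymptotically efficient: their endpoints are order statistics (Thompson, 1936). A conditional quantile at a continuous covariate value is harder, because no observation comes from the distribution of interest. This paper asks whether finite-sample validity and efficiency can still be had together, for conditional quantile inference in general.

Goldman and Kaplan (2017) apply the interpolated order statistic CI of Hutson (1999) to a local sample. They obtain two-sided coverage error $O(n^{-b/(b+d)})$, where $b\le2$ measures smoothness, and improve it by calibration. Their guarantee is asymptotic and requires a smooth, positive conditional density. Their method also undersmooths and cannot use more than two derivatives. They leave open both the extension to local polynomials and the justification of uniform bands.

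Much more is known for Gaussian regression with known variances. There, one has procedures that are *honest*, meaning valid uniformly over a smoothness class in finite samples, and optimal or nearly optimal in length (Donoho, 1994; Armstrong and Kolesár, 2018, 2020).

We show that this theory carries over to conditional quantiles, and we determine how far. Our method outputs pseudo-outcomes and standard deviations, and either accepts them or abstains. For *every* distribution of independent errors, the probability of accepting anything other than an exactly Gaussian regression sample is at most a chosen tolerance. If the errors happen to be regular, the method accepts with probability tending to one, and its variances converge to the efficiency bound. Regularity thus affects the length of a CI but not its validity.

The conversion works for local samples of size $n^a$ with $a<\gamma$ (Theorem 2). For $a>\gamma$, every valid reduction fails on some model with iid normal errors (Theorem 5). Since $\gamma>2s/(2s+d)$, the usable range always includes the rate-optimal bandwidth for pointwise inference. It includes the whole sample in the leading case $s=2$, $d=1$. A weaker approximation holds on the whole domain for all $s$ and $d$, and suffices for uniform bands (Theorem 1).

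The closest earlier results are the reductions by binned medians of Brown, Cai, and Zhou (2008) and Cai and Zhou (2009). The latter treat $d=1$ and $s>3/4$ with iid errors from an unknown smooth, symmetric density. For a known error law, asymptotic equivalence has the familiar threshold $s>d/2$ (Brown and Low, 1996; Grama and Nussbaum, 2002; Reiß, 2008). These results assume regular errors and give no guarantee without them. Our lower bound shows that such a guarantee raises the threshold.

Bugni, Canay, and Kim (2026) approximate a different ideal experiment, iid draws from the conditional law at a point, using $o(n^{2/(2+d)})$ nearest neighbors. Their argument requires the whole conditional law to be smooth in the covariate. Fan and Liu (2016) give first-order results for a broad class of conditional quantile estimators.

Finite-sample methods based on residual signs exist for parametric models (Chernozhukov, Hansen, and Jansson, 2009; Coudin and Dufour, 2009) and for monotone or convex curves (Dümbgen and Johns, 2004; Dümbgen, 2007). We use such a sign test as a first step. Without any restriction on the curve, one must change the target (Jang and Candès, 2023) or accept CIs that do not shrink (Medarametla and Candès, 2021).

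Several of our ideas have precedents. Romano and Wolf (2000) combine finite-sample validity with efficiency for a bounded mean. Maximizing over a preliminary confidence set is due to Berger and Boos (1994), and Chaudhuri and Zivot (2011) combine it with an efficient score. Requiring soundness always and acceptance only under regularity follows the testable learning framework of Rubinfeld and Vasilyan (2023). Our lower bound uses moment-matched priors, as in Lepski, Nemirovski, and Spokoiny (1999).

Section 2 contains the construction and the approximation theorems, which Section 3 applies to inference. Section 4 gives the lower bounds. All proofs are in Appendix A.

For notation, $\Phi$ is the standard normal CDF and $z_\alpha=\Phi^{-1}(\alpha)$. Functions are identified with their vectors of values at the design points. The Euclidean or operator norm is $\|\cdot\|$, and $\|\cdot\|_Q$ is the Euclidean norm over design points in $Q$. We write $\lesssim$ and $\asymp$ for inequality and equality up to constants, and $\tilde O$ for order up to a power of $\log n$. Constants $c,C$ may change between uses.

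## 2 Ideal sample theory

### 2.1 Setup

Fix $p\in(0,1)$, $s>0$, and $L>0$, and let $k=\lceil s\rceil-1$. Let $\mathcal F$ be the class of functions on $[0,1]^d$ whose partial derivatives of order $k$ are Hölder continuous with exponent $s-k$ and constant $L$.

**Assumption 1.** The points $x_1,\dots,x_n\in[0,1]^d$ are fixed, with $n\ge3$. The $Y_i$ are independent, and for some $q\in\mathcal F$,
$$P\{Y_i<q(x_i)\}\le p\le P\{Y_i\le q(x_i)\},\qquad i=1,\dots,n.$$

This is the only assumption used for validity. It allows atoms, gaps, heavy tails, and a different error distribution for each observation. Random covariates are handled by conditioning on them. The next two assumptions are used only for efficiency.

**Assumption 2.** For a constant $C_0$, every cube in $[0,1]^d$ of volume $v\ge C_0\log(n)/n$ contains between $nv/C_0$ and $C_0nv$ design points.

**Assumption 3.** On $[-1/C_0,1/C_0]$, each $\varepsilon_i=Y_i-q(x_i)$ has a $C_0$-Lipschitz density. Its value at zero is $f(x_i)$, for a fixed, continuous, positive function $f$ on $[0,1]^d$.

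The method does not use $f$ or $C_0$. Asymptotic statements are uniform over $q\in\mathcal F$ and over designs and distributions with given $f$ and $C_0$. Let
$$\sigma(x)=\sqrt{p(1-p)}\,/f(x).$$

A *window* is a cube $\mathcal W\subseteq[0,1]^d$ of volume $n^{a-1}$, where $0<a\le1$. Under Assumption 2, its local sample size is of order $n^a$. The case $a=1$ is the whole sample.

**Definition 1 (ideal sample).** An ideal sample is a pair $(Y^*,\sigma^*)$ with
$$Y_i^*=q(x_i)+\sigma_i^*Z_i,$$
where the $Z_i$ are iid $N(0,1)$ and independent of the positive random vector $\sigma^*$.

**Definition 2 (certified reduction).** Consider a randomized rule that maps all $n$ observations to a pair $(\tilde Y,\hat\sigma)$ and a decision to accept or abstain. It is a certified reduction on $\mathcal W$ with tolerance $\delta$ if, for every distribution and $q$ satisfying Assumption 1, some extension of the probability space carries an ideal sample with
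$$P\{\text{accept, and }(\tilde Y_i,\hat\sigma_i)\ne(Y_i^*,\sigma_i^*)\text{ for some }x_i\in\mathcal W\}\le\delta. \tag{1}$$

Abstention must be allowed. If the error distributions have a gap at zero, then $q$ is not even identified.

### 2.2 Construction

Let
$$\gamma=\frac{2s(3s+d)}{(2s+d)^2},\qquad r=n^{-s/(2s+d)},\qquad \eta=\frac1{\log n},\qquad h=\frac{1}{\lceil n^{\gamma/(2s)}\rceil}.$$
Partition $[0,1]^d$ into cubes $Q$ of side $h$, called *cells*. Cell $Q$ contains $N_Q$ design points, and empty cells are ignored.

Let $V\subseteq\mathbb R^n$ be the space of functions that are polynomials of degree at most $k$ on each cell. Let $\Pi$ be the orthogonal projection onto $V$, with columns $v_i$. All matrices below are block diagonal across cells.

**Step 1 (candidates).** For $I\subseteq\{1,\dots,n\}$, a pair $(g,b)\in\mathcal F\times\{0,1\}^I$ is a *candidate for $I$* if
$$1\{Y_i<g(x_i)\}\le b_i\le1\{Y_i\le g(x_i)\}\quad(i\in I),\qquad
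\Bigl|\sum_{i\in I:\,x_i\in H}(b_i-p)\Bigr|\le\sqrt{n_H\log n} \tag{2}$$
for every dyadic cube $H$, where $n_H$ is the number of terms in the sum. "Candidate" alone refers to the full index set.

For each $b$, the value vectors of the admissible $g$ form a closed convex set. When a candidate must be chosen, take the first feasible $b$ and the value vector of least norm.

**Step 2 (pilot).** Put each index in a pilot set $I$ independently with probability $\eta$. Choose a candidate for $I$, with function $\tilde g$, and define the operator on $V$
$$\hat M=\frac1{\eta\sqrt r}\sum_{i\in I}1\{0<Y_i-\tilde g(x_i)\le\sqrt r\}\,v_iv_i'.$$
If no such candidate exists or $\hat M$ is singular, replace $\hat M$ by the identity on $V$. Let $A=\hat M^{-1}/(1-\eta)$, with blocks $A_Q$. For $x_i\in Q$, set
$$\hat\sigma_i=\hat\sigma_Q=\sqrt{(1+\eta^2)\,p(1-p)}\;\|A_Q\|.$$

**Step 3 (pseudo-outcomes).** Define
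$$y(g,b)=g+\sum_{i\notin I}(p-b_i)Av_i,\qquad \Sigma=p(1-p)\sum_{i\notin I}(Av_i)(Av_i)'.$$
Since $\sum_iv_iv_i'=\Pi$, we have $\Sigma\le\operatorname{diag}(\hat\sigma^2)/(1+\eta^2)$. Choose a candidate $(\hat g,\hat b)$. Using independent randomization, draw $W\sim N(0,\operatorname{diag}(\hat\sigma^2)-\Sigma)$ and output
$$\tilde Y=y(\hat g,\hat b)+W.$$

**Step 4 (certificate).** For each cell, let
$$\Delta_Q=\sup_{\text{candidates }(g,b)}\|y(g,b)-y(\hat g,\hat b)\|_Q .$$
If there is no candidate, set $\tilde Y=W$ and $\Delta_Q=\infty$. With sums over the cells that meet $\mathcal W$, accept if and only if
$$\frac4n+\frac1\eta\Bigl(\sum_Q\frac{\Delta_Q^2}{\hat\sigma_Q^2}\Bigr)^{1/2}+\frac1{p(1-p)\eta^3}\Bigl(\sum_Q\sum_{x_i\in Q}\|v_i\|^4\Bigr)^{1/2}\le\delta. \tag{3}$$

The vector $y(g,b)$ is a one-step quantile regression update started at $g$. At the true $q$, its conditional distribution is known whatever the errors are. Under regularity, it hardly depends on the starting point. The certificate checks this last property directly.

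### 2.3 Approximation

Our first result bounds the distance between the observed and ideal samples on every cell. Let $\ell_Q=\max_{x_i\in Q}\|v_i\|$.

**Theorem 1.** There is a constant $C_*$, depending only on $(s,d,p)$, such that the statistics
$$D_Q=N_Q^{-1/2}\bigl(\Delta_Q+C_*\hat\sigma_Q\ell_Q\log n\bigr)$$
have the following properties.

(i) Under Assumption 1, there is an ideal sample with $\sigma^*=\hat\sigma$ such that, with probability at least $1-5/n$,
$$N_Q^{-1/2}\|\tilde Y-Y^*\|_Q\le D_Q\quad\text{for all }Q.$$

(ii) Under Assumptions 1–3, with probability $1-O(1/n)$,
$$\max_QD_Q=\tilde O(n^{-\gamma/2}),\qquad \max_i|\hat\sigma_i/\sigma(x_i)-1|=o(1).$$

On a window with $a<\gamma$, the two samples can be made equal.

**Theorem 2.** Let $\delta\ge4/n$.

(i) Steps 1–4 form a certified reduction on $\mathcal W$ with tolerance $\delta$ and $\sigma^*=\hat\sigma$. The bound (1) remains true when the event that $q$ is not part of a candidate is added to the exceptional event.

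(ii) Let Assumptions 1–3 hold and $a<\gamma$. If $\delta\ge n^{-\kappa}$ with $0<2\kappa<\min\{\gamma-a,\,s/(2s+d)\}$, then the rule accepts with probability $1-O(1/n)$.

The exponent $\gamma$ balances two errors. With $N=nh^d$, polynomial approximation contributes a squared error of order $Nh^{2s}$ per cell. The Bahadur remainder (cf. Chaudhuri, 1991) contributes order $r$. Our choice of $h$ gives
$$Nh^{2s}\asymp r,\qquad r/N\asymp n^{-\gamma},\qquad Nr\asymp n^{2s^2/(2s+d)^2},\qquad Nr^2\lesssim1. \tag{4}$$
Summing $r$ over the $n^a/N$ cells of a window gives $n^{a-\gamma}$.

## 3 Quantile inference

Let $\mathcal F_0\subseteq\mathcal F$, which may impose shape restrictions, and let $T$ be any function of $q$. Call a set-valued rule $\mathcal C(y,\varsigma)$ *Gaussian-honest at level $1-\alpha'$* if
$$P\{T(q)\in\mathcal C(y,\varsigma)\}\ge1-\alpha'$$
for every $q\in\mathcal F_0$ and every fixed positive vector $\varsigma$, when the $y_i\sim N(q(x_i),\varsigma_i^2)$ are independent.

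**Corollary 3.** Let Assumption 1 hold with $q\in\mathcal F_0$.

(i) Suppose $\mathcal C$ is Gaussian-honest at level $1-\alpha+\delta$ and uses only observations in $\mathcal W$. On acceptance, report $\hat{\mathcal C}=\mathcal C(\tilde Y,\hat\sigma)$. Otherwise, report the set of values $T(g)$ over candidates with $g\in\mathcal F_0$. Then
$$P\{T(q)\in\hat{\mathcal C}\}\ge1-\alpha .$$
Under the conditions of Theorem 2(ii), $\hat{\mathcal C}=\mathcal C(Y^*,\hat\sigma)$ with probability at least $1-\delta-O(1/n)$.

(ii) Suppose the band $\sum_iw_i(x)y_i\pm\rho(x)$ is Gaussian-honest for $q$ at level $1-\alpha+5/n$, where $w$ and $\rho$ may depend on $\varsigma$. With $\varsigma=\hat\sigma$, the band
$$\sum_iw_i(x)\tilde Y_i\pm\Bigl[\rho(x)+\sum_QN_Q^{1/2}D_Q\|w(x)\|_Q\Bigr]$$
has simultaneous coverage at least $1-\alpha$.

Suppose also that Assumptions 2 and 3 hold, and that for some bandwidth $h'\ge h$ the weights are $O(1/(nh'^d))$ and vanish beyond distance $O(h')$ from $x$. Then the added term is $\tilde O(n^{-\gamma/2})$, uniformly in $x$, with probability $1-O(1/n)$.

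For example, let $w$ be the weights of a degree-$k$ local polynomial estimator at $x_0$, with bandwidth of order $n^{-1/(2s+d)}$. Define
$$\bar B=\sup_{g\in\mathcal F}\Bigl|\sum_iw_ig(x_i)-g(x_0)\Bigr|,\qquad \mathrm{se}^2=\sum_iw_i^2\hat\sigma_i^2 .$$
Let $\mathrm{cv}(t)$ be the $(1-\alpha+\delta)$-quantile of $|N(t,1)|$. On acceptance, part (i) reports
$$\sum_iw_i\tilde Y_i\pm\mathrm{se}\cdot\mathrm{cv}(\bar B/\mathrm{se}).$$

The resulting CI has coverage at least $1-\alpha$ for every $n$ and every error distribution. Under regularity, with $\delta=n^{-\kappa}$, its length is $1+o_p(1)$ times that of the Gaussian bias-aware CI with the true $\sigma(\cdot)$. This length has the minimax order $n^{-s/(2s+d)}$.

For $s=2$ and $d=1$, the order is $n^{-2/5}$. The uncalibrated CI of Goldman and Kaplan (2017) has length of order $n^{-1/3}$ at its coverage-optimal bandwidth. Their method does not need a known $L$, but some such bound is unavoidable for honest, rate-optimal CIs (Low, 1997).

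Part (i) also covers nonlinear procedures. When $\gamma>1$, it covers every confidence problem about $q$. In part (ii), the added term is polynomially smaller than the minimax band width $(\log(n)/n)^{s/(2s+d)}$, for all $s$ and $d$.

## 4 Optimal variance and local sample size

The limit $\sigma(\cdot)$ is the right benchmark, by the following version of the classical efficiency bound.

**Proposition 4.** Let $P$ satisfy Assumptions 1 and 3. Suppose $q+u_n\in\mathcal F$, $\|u_n\|_\infty\to0$, and $\sum_iu_n(x_i)^2/\sigma(x_i)^2\to t^2\in(0,\infty)$. Consider any test of the hypothesis that the quantile function is $q+u_n$, with level $\alpha$ under Assumption 1. Its power at $P$ is at most $\Phi(t-z_{1-\alpha})+o(1)$.

This is the Gaussian power envelope for standard deviations $\sigma(x_i)$. If $u_n$ is supported in a window with $a<\gamma$, then under Assumption 2 it is attained by applying the Neyman–Pearson test to $\tilde Y$.

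Our main lower bound shows that $\gamma$ is optimal among all reductions. Let $P_q$ denote the model with quantile function $q$ and iid $N(-z_p,1)$ errors.

**Theorem 5.** Let Assumption 2 hold and $\gamma<a\le1$. There is $\nu>0$ such that every sequence of certified reductions with tolerance $\delta$, on windows of volume $n^{a-1}$, satisfies
$$\inf_{q\in\mathcal F}P_q\Bigl\{\text{accept, and }\max_{x_i\in\mathcal W}\hat\sigma_i\le n^{\nu/4}\Bigr\}\le2\delta+o(1).$$
This holds even if (1) is required only for errors with everywhere positive densities.

Beyond $n^\gamma$ observations, a reduction must therefore abstain or inflate the noise polynomially on some data that are already Gaussian. Since
$$\gamma>1\iff 2s^2-2sd-d^2>0\iff s>\frac{1+\sqrt3}{2}\,d,$$
Theorems 2 and 5 give the threshold for converting the whole sample. For instance, $\gamma=28/25$ when $(s,d)=(2,1)$, and $\gamma=8/9$ when $(s,d)=(1,1)$ or $(2,2)$.

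Theorem 5 concerns reductions that serve all inference problems at once. A particular problem may be easier, as Corollary 3(ii) shows.

## 5 Conclusion

Under a Hölder bound, conditional quantile inference that is valid for all independent errors can be carried out in a Gaussian regression model at the efficient variance. This is possible for local samples of size $n^a$ with $a<\gamma$, and impossible with $a>\gamma$.

The boundary $a=\gamma$ remains open. So does the corresponding exponent when validity is required only on average over random covariates. We have not studied how to compute the certificate quickly, although any upper bound on $\Delta_Q$ preserves validity. Our tuning choices favor short proofs, and (3) may require very large samples before it accepts.

## A Proofs and additional lemmas

### Ideal signs

Let $F_i$ be the CDF of $Y_i$, and let $U_i$ be independent uniform variables. Set
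$$B_i=1\{F_i(Y_i-)+U_i[F_i(Y_i)-F_i(Y_i-)]\le p\}.$$
The $B_i$ are iid Bernoulli$(p)$, and $(q,B)$ satisfies the first condition in (2) almost surely.

By Hoeffding's inequality, each dyadic inequality in (2) fails with probability at most $2n^{-2}$. Dyadic cubes are nested or disjoint, so they determine at most $2n$ distinct nonempty index sets. Hence
$$P\{(q,B)\text{ is a candidate}\}\ge1-4/n, \tag{5}$$
and the same bound holds for the pilot set.

Let $\mathcal P$ be the $\sigma$-field generated by $I$ and $(Y_i)_{i\in I}$. Then $A$, $\Sigma$, and $\hat\sigma$ are $\mathcal P$-measurable. Given $\mathcal P$, the $B_i$ with $i\notin I$ remain iid Bernoulli$(p)$. In particular, $y(q,B)$ has conditional mean $q$ and covariance $\Sigma$.

### Lemma for Gaussian approximation

**Lemma 6.** Let $\zeta_i$ be independent standardized Bernoulli$(p)$ variables, and let $Z_i$ be independent standard normal variables. Let $Z$ be an independent standard normal vector. Suppose the vectors $u_i$ satisfy $\sum_iu_iu_i'\le\mathrm{Id}$, and put $\lambda=\sum_i\|u_i\|^4$. For $0<\eta\le1$, the total variation distance between $\sum_i\zeta_iu_i+\eta Z$ and $\sum_iZ_iu_i+\eta Z$ is at most $\sqrt\lambda/[p(1-p)\eta^3]$.

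*Proof.* Fix a Borel set $\mathcal B$, and let $H(x)=P\{x+\eta Z\in\mathcal B\}-1/2$. Differentiating the Gaussian density and using the orthogonality of Hermite polynomials gives
$$|D^mH(x)[\mathsf T]|\le\tfrac12\sqrt{m!}\,\eta^{-m}\|\mathsf T\|_{HS}$$
for every symmetric $m$-tensor $\mathsf T$. Also, since $|\langle u_i,u_j\rangle|\le(\|u_i\|^2+\|u_j\|^2)/2$,
$$\Bigl\|\sum_iu_i^{\otimes3}\Bigr\|_{HS}^2=\sum_{i,j}\langle u_i,u_j\rangle^3\le\sum_i\|u_i\|^2\sum_j\langle u_i,u_j\rangle^2\le\lambda .$$

Independently across $i$, let $X_i$ equal $\zeta_i$ with probability $t$ and $Z_i$ otherwise. Put $S=\sum_iX_iu_i$ and $S_i=S-X_iu_i$. Then
$$\frac{d}{dt}EH(S)=\sum_iE\bigl[H(S_i+\zeta_iu_i)-H(S_i+Z_iu_i)\bigr].$$

Expand to third order. The first two moments cancel. In the cubic term, replace $S_i$ by $S$, using the fourth derivative bound and $E|X_i|\le1$.

With $v=p(1-p)$, we have $|E\zeta_i^3|\le1/(2v)$ and $E\zeta_i^4+EZ_i^4=1/v$. Therefore
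$$\Bigl|\frac{d}{dt}EH(S)\Bigr|\le\frac{1}{12v}\cdot\frac{\sqrt6}{2}\frac{\sqrt\lambda}{\eta^3}+\Bigl(\frac1{12v}+\frac1{24v}\Bigr)\frac{\sqrt6\,\lambda}{\eta^4}\le\frac1{2v}\Bigl(\frac{\sqrt\lambda}{\eta^3}+\frac\lambda{\eta^4}\Bigr).$$
If $\sqrt\lambda\le\eta^3$, then $\lambda/\eta^4\le\sqrt\lambda/\eta^3$, and integrating over $t\in[0,1]$ proves the claim. Otherwise the claimed bound exceeds one. ∎

### Lemma for the regular case

**Lemma 7.** Under Assumptions 1–3, $N_Q\asymp N=nh^d$ and $\max_i\|v_i\|^2\lesssim1/N$. With probability $1-O(1/n)$,
$$\max_Q\Delta_Q=\tilde O(\sqrt r),\qquad\max_i|\hat\sigma_i/\sigma(x_i)-1|=o(1).$$

*Proof.* We use two standard facts about a cube of side $t$.

- By Taylor's theorem, a difference of two members of $\mathcal F$ is within $Ct^s$ of a polynomial of degree at most $k$ on the cube.
- By Markov's inequality for derivatives, any such polynomial $\pi$ has constant sign and satisfies $|\pi|\ge\frac12\max|\pi|$ on a subcube of side $ct$.

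Every union bound below is over polynomially many events. We choose the constants in Bernstein's inequality so that the total failure probability is $O(1/n)$.

*(a) Leverage.* By (4), $N$ grows polynomially, so Assumption 2 gives $N_Q\asymp N$. With the second fact, it also gives $\|\pi\|_Q^2\gtrsim N\max_Q|\pi|^2$. Hence, for $x_i\in Q$,
$$\|v_i\|^2=\sup_\pi\frac{\pi(x_i)^2}{\|\pi\|_Q^2}\lesssim\frac1N .$$

*(b) Localization.* Let $\bar r=r\log n$. We claim that every candidate, for the pilot set or the full set, satisfies $\|g-q\|_\infty\le\bar r$.

Suppose $u=g-q$ has $\|u\|_\infty>\bar r$. Apply the two facts on a cube of side $c\bar r^{1/s}$ containing a maximizer of $|u|$, with $c$ small. They show that $u$ has constant sign and $|u|>\bar r/4$ on a dyadic cube $H$. We may take $H$ from one fixed generation, with side of order $\bar r^{1/s}$.

If $u>0$ on $H$, then $b_i\ge1\{\varepsilon_i\le\bar r/4\}$ there, and these indicators have means at least $p+c\bar r$. The case $u<0$ is symmetric.

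By Assumption 2 and Chernoff's inequality, all cubes of this generation satisfy $n_H\gtrsim\eta n\bar r^{d/s}$. Since $nr^{2+d/s}=1$, we get
$$n_H\bar r^2\gtrsim(\log n)^{1+d/s}.$$
By Hoeffding's inequality, simultaneously over these cubes, the sum of the indicators exceeds $pn_H$ by at least $c\bar rn_H-\sqrt{n_H\log n}$. For large $n$ this is greater than $\sqrt{n_H\log n}$, contradicting (2). Candidates exist by (5).

*(c) The pilot matrix.* Let $F=\operatorname{diag}(f(x_i))$ and $M=\Pi F\Pi=\sum_if(x_i)v_iv_i'$, acting on $V$.

Replacing $\tilde g$ by $q$ in $\hat M$ changes only terms with $\varepsilon_i$ within $\bar r$ of $0$ or $\sqrt r$. Each cell has $O(N\bar r)$ such terms. By (a), the change has norm $\tilde O(\sqrt r)$.

After this replacement, the mean of $\hat M$ is $M+O(\sqrt r)$. In an orthonormal basis for a cell, each entry is a sum of independent terms. Both the size of each term and the total variance are $O(1/(N\eta\sqrt r))$. Bernstein's inequality and (4) give
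$$\|\hat M-M\|=\tilde O\bigl(\sqrt r+(N\sqrt r)^{-1/2}\bigr)=\tilde O\bigl((Nr)^{-1/2}\bigr)=o(1). \tag{6}$$
The eigenvalues of the block $M_Q$ lie between the minimum and maximum of $f$ on $Q$. Uniform continuity of $f$ now gives $\|\hat M^{-1}\|\lesssim1$ and the claim about $\hat\sigma$.

*(d) The remainder.* Here $B_i=1\{\varepsilon_i\le0\}$ almost surely. Define
$$R(u,b)=\sum_i\Bigl[\frac{1\{i\notin I\}}{1-\eta}(b_i-B_i)-f(x_i)u(x_i)\Bigr]v_i .$$
On a cell $Q$, take an $h^s$-net, in supremum norm, of the polynomials of degree at most $k$ that are bounded by $2\bar r$. It has at most $n^C$ elements.

For $\pi$ in the net, set $b_i^\pi=1\{\varepsilon_i\le\pi(x_i)\}$. The bracket in $R(\pi,b^\pi)$ has mean $O(\bar r^2)$ and variance $O(\bar r)$. By (a) and Bernstein's inequality, simultaneously over cells and net points,
$$\|R(\pi,b^\pi)\|_Q\lesssim\sqrt N\bar r^2+\sqrt{\bar r\log n}+\frac{\log n}{\sqrt N},$$
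$$\#\{i:x_i\in Q,\ |\varepsilon_i-\pi(x_i)|\le Ch^s\}\lesssim Nh^s+\log n .$$

For any candidate $(g,b)$, part (b) and Taylor's theorem place $u=g-q$ within $Ch^s$ of some net point $\pi$ on $Q$. Then $b$ and $b^\pi$ differ on $Q$ only at the indices just counted. Thus
$$\|R(u,b)-R(\pi,b^\pi)\|_Q\lesssim\sqrt Nh^s+\frac{\log n}{\sqrt N}.$$
By (4), $\|R(u,b)\|_Q=\tilde O(\sqrt r)$ uniformly over cells and candidates.

*(e) Combining the bounds.* The definition of $y$ gives $y(g,b)-y(q,B)=u-\hat M^{-1}[\Pi Fu+R(u,b)]$. Splitting $u$ into $\Pi u$ and $(\mathrm{Id}-\Pi)u$, this equals
$$(\mathrm{Id}-\hat M^{-1}\Pi F)(\mathrm{Id}-\Pi)u+\hat M^{-1}(\hat M-M)\Pi u-\hat M^{-1}R(u,b).$$
On a cell, the first term has norm $O(\sqrt Nh^s)=O(\sqrt r)$. The second is $\tilde O((Nr)^{-1/2}\sqrt N\bar r)=\tilde O(\sqrt r)$ by (6). The third is $\tilde O(\sqrt r)$ by (d). The triangle inequality completes the proof. ∎

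### Proof of Theorem 1

We use the following consequence of Zaitsev (1987, Theorem 1.1) and Strassen's coupling theorem. Let $S$ be a sum of independent, centered vectors in $\mathbb R^m$, each of norm at most $\tau$. For each $t>0$, $S$ can be coupled to a centered Gaussian vector $G$ with the same covariance so that
$$P\{\|S-G\|>t\}\le Ce^{-t/(C\tau)},$$
where $C$ depends only on $m$.

Condition on $\mathcal P$, and apply this independently on each cell to $y(q,B)-q$. The dimension is at most $\binom{k+d}{d}$, and the summands have norm at most $\hat\sigma_Q\ell_Q/\sqrt{p(1-p)}$.

We obtain $G\sim N(0,\Sigma)$, conditionally independent of $W$. For suitable $C_*$, each inequality
$$\|y(q,B)-q-G\|_Q\le C_*\hat\sigma_Q\ell_Q\log n$$
fails with probability at most $n^{-2}$. There are at most $n$ nonempty cells.

Set $Y^*=q+G+W$. Given $\mathcal P$, its law is $N(q,\operatorname{diag}(\hat\sigma^2))$, so $(Y^*,\hat\sigma)$ is an ideal sample. When $(q,B)$ is a candidate, $\|y(\hat g,\hat b)-y(q,B)\|_Q\le\Delta_Q$ for all $Q$. With (5), this proves (i).

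Part (ii) follows from Lemma 7 and (4), since $\ell_Q\lesssim N^{-1/2}\lesssim\sqrt r$ and $\sqrt{r/N}\asymp n^{-\gamma/2}$. ∎

### Proof of Theorem 2

Restrict all vectors to the cells meeting $\mathcal W$. Let $\tau_1$ and $\tau_2$ be the second and third terms of (3). The term $\tau_2$ is nonrandom, and acceptance does not depend on $W$.

If $4/n+\tau_2>\delta$, the rule never accepts and (i) follows from (5). So assume $4/n+\tau_2\le\delta$.

First, condition on the data, $I$, and $B$. The vectors $\tilde Y$ and $y(q,B)+W$ are Gaussian with a common covariance that is at least $(\eta^2/2)\operatorname{diag}(\hat\sigma^2)$. If $(q,B)$ is a candidate, their means differ by at most $\Delta_Q$ on each cell. Their total variation distance is then at most $\tau_1/\sqrt\pi\le\tau_1$.

By maximal coupling, there is a vector $Y^\circ$ with the same conditional law as $y(q,B)+W$ such that
$$P\{(q,B)\text{ is a candidate, accept, and }\tilde Y\ne Y^\circ\}\le\delta-4/n-\tau_2 .$$

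Next, condition only on $\mathcal P$. Divide block $Q$ of $Y^\circ-q$ by $\hat\sigma_Q/\sqrt{1+\eta^2}$. The result is distributed as
$$\sum_{i\notin I}\zeta_iu_i+\eta Z+Z',\qquad u_i=Av_i/\|A_Q\|\quad(x_i\in Q),$$
where $Z'\sim N(0,\mathrm{Id}-\sum_{i\notin I}u_iu_i')$ is independent of the other terms. Here $\sum_{i\notin I}u_iu_i'\le\mathrm{Id}$ and $\|u_i\|\le\|v_i\|$.

By Lemma 6, the conditional law of $Y^\circ$ is within $\tau_2$ of $N(q,\operatorname{diag}(\hat\sigma^2))$. A second maximal coupling gives an ideal sample with $P\{Y^\circ\ne Y^*\}\le\tau_2$. Adding the two coupling errors and the $4/n$ from (5) proves (i).

For (ii), the window meets $O(1+n^a/N)$ cells. Each contributes $\tilde O(r)$ to $\tau_1^2$ and $\tilde O(1/N)=\tilde O(r)$ to $\tau_2^2$, by Lemma 7. By (4), the left side of (3) is $\tilde O((r+n^{a-\gamma})^{1/2})=o(n^{-\kappa})$ with probability $1-O(1/n)$. ∎

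### Proof of Corollary 3

Given $\hat\sigma$, an ideal sample follows the Gaussian model with fixed standard deviations. Hence $\mathcal C(Y^*,\hat\sigma)$ misses $T(q)$ with probability at most $\alpha-\delta$.

Outside the exceptional event of Theorem 2(i), there are two cases. On acceptance, $\hat{\mathcal C}=\mathcal C(Y^*,\hat\sigma)$. On abstention, $q$ is part of a candidate, so $T(q)\in\hat{\mathcal C}$. Together with Theorem 2(ii), this proves (i).

For (ii), apply Theorem 1 and the Cauchy–Schwarz inequality on each cell. For weights of the stated form,
$$\sum_QN_Q^{1/2}\|w(x)\|_Q\le\sum_QN_Q\max_{x_i\in Q}|w_i(x)|\lesssim1 . \qquad ∎$$

### Proof of Proposition 4

Let $P_i$ be the law of $Y_i$, and put $q_i=q(x_i)+u_n(x_i)$ and $p_i=P_i((-\infty,q_i])$. Define
$$e_i(y)=\frac{p-p_i}{p_i}1\{y\le q_i\}+\frac{p_i-p}{1-p_i}1\{y>q_i\}. \tag{7}$$
The law $(1+e_i)P_i$ has $p$-quantile $q_i$, so the product of these laws satisfies the null hypothesis.

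Under $P$, the $e_i(Y_i)$ are independent, centered, and uniformly $o(1)$. Their variances $(p-p_i)^2/[p_i(1-p_i)]$ sum to $t^2+o(1)$. The log likelihood ratio therefore converges in distribution to $N(-t^2/2,t^2)$. Le Cam's third lemma and the Neyman–Pearson lemma give the bound. ∎

### Lemma for proving Theorem 5

The next lemma says that a first-order perturbation that preserves quantiles is almost a mixture of product laws with the same quantiles.

**Lemma 8.** Let $P_i'$, for at most $n$ indices $i$, have positive densities and $p$-quantiles $q_i$. Let $g_i$ be step functions with finitely many pieces, satisfying
$$\int_{y\le q_i}g_i\,dP_i'=\int_{y>q_i}g_i\,dP_i'=0 .$$
Suppose $\max_i\|g_i\|_\infty$ and $\sum_i\int g_i^2\,dP_i'$ are $O(n^{-c})$ for some $c>0$. Then the signed measure
$$\Bigl(1+\sum_ig_i(y_i)\Bigr)\bigotimes_iP_i'$$
is within $O(n^{-2})$, in $L^1$, of a probability mixture of product laws. In each of these product laws, the $i$th factor has a positive density and $p$-quantile $q_i$.

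*Proof.* Partition the line into finitely many intervals on which $g_i$ is constant, with $q_i$ among the endpoints. Independently for all $i$, draw an interval $J_i^-$ below $q_i$ and an interval $J_i^+$ above $q_i$, each with probability proportional to its $P_i'$-mass. Write $\omega$ for these draws, and set
$$P_i^\omega=\tfrac12P_i'+\tfrac12\bigl[p\,P_i'(\cdot\mid J_i^-)+(1-p)\,P_i'(\cdot\mid J_i^+)\bigr],\qquad\Gamma_i=2\bigl[g_i(J_i^-)+g_i(J_i^+)\bigr].$$
Each $P_i^\omega$ has a positive density and $p$-quantile $q_i$.

Because $g_i$ is centered on each side of $q_i$,
$$E\Gamma_i=0,\qquad EP_i^\omega=P_i',\qquad E[\Gamma_iP_i^\omega]=g_iP_i' .$$
With $\Gamma=\sum_i\Gamma_i$, the signed measure in the lemma therefore equals $E[(1+\Gamma)\bigotimes_iP_i^\omega]$.

Bernstein's inequality gives $P\{\Gamma<-1\}\le e^{-c'n^c}$, and $|\Gamma|\lesssim n$. Replacing the weight $1+\Gamma$ by $(1+\Gamma)_+/E(1+\Gamma)_+$ thus changes the measure by $O(n^{-2})$ in $L^1$. ∎

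### Proof of Theorem 5

We build two mixtures of distributions satisfying Assumption 1. Their quantile functions contain opposite multiples of a random oscillation $\Psi$. Both mixtures resemble normal-error data, and they cannot be told apart even when $\Psi$ is revealed. An ideal sample would tell them apart.

*Step 1: scales.* For small $\nu>0$, define
$$h_0=n^{-1/(2s+d)},\qquad h_1=n^{-(\gamma+3\nu)/(2s)},\qquad N_1=nh_1^d,\qquad w=rn^{-\nu},\qquad m=c_Lh_1^s,$$
where $c_L>0$ is a small constant. Choose $\nu$ so that $\gamma+4\nu\le a$ and $N_1$ grows polynomially, which is possible by (4). Passing to a smaller window, we may assume $a=\gamma+4\nu$.

Pack $\mathcal W$ with disjoint *coarse* cubes of side $h_0$. Pack the concentric cube of half the side in each with disjoint *fine* cubes of side $h_1$. There are $J\asymp n^a/N_1$ fine cubes.

Use $nh_0^dr^2=1$, $n^{1-\gamma(2s+d)/(2s)}=r$, and $n^{-\gamma/2}\le r$. These give
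$$JN_1m^2\asymp n^\nu,\qquad\beta:=\frac{N_1m^2}{w}\lesssim n^{-2\nu},\qquad N_1w^2\le n^{-2\nu},\qquad\frac mw\lesssim n^{-\nu/2}. \tag{8}$$

*Step 2: quantile functions.* Fix a smooth function $0\le\psi\le1$, supported inside the unit cube and equal to one on $[1/4,3/4]^d$. Let $\psi_H$ and $\psi_j$ be its rescalings to coarse cube $H$ and fine cube $j$.

Fix an integer $K>1/\nu$. Given $\chi\in\{-1,1\}$, draw independent labels $l_H\in\{0,\dots,K\}$ with
$$P\{l_H=l\}=2^{1-K}\binom Kl\,1\{(-1)^l=\chi\}.$$
For signs $\xi_j\in\{-1,1\}$, define
$$\theta=w\sum_Hl_H\psi_H,\qquad\Psi=\sum_j\xi_j\psi_j,\qquad q=\theta+\chi m\Psi .$$
Since $w=o(h_0^s)$ and $c_L$ is small, both $\theta$ and $q$ belong to $\mathcal F$ for large $n$.

The two mixtures of $P_\theta$, for $\chi=1$ and $\chi=-1$, are $o(1)$ apart in total variation. Indeed, on coarse cube $H$ a sufficient statistic is $N(l_H\tau,1)$, with $\tau=w\|\psi_H\|\lesssim n^{-\nu}$. The two mixture densities differ by a multiple of the $K$th finite difference of the normal density with step $\tau$. This has $L^1$ norm $O(\tau^K)$. There are at most $n$ coarse cubes, and $n^{1-K\nu}\to0$.

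*Step 3: the reference law.* For $t=0,\dots,K+1$, let $I_t=[(t-\frac34)w,(t-\frac14)w]$. Let
$$G_0=1,\qquad G_t=2(-1)^t\ \ (1\le t\le K),\qquad G_{K+1}=(-1)^{K+1}.$$
Then $\sum_{t\le l}G_t=(-1)^l$ for $l\le K$, and $\sum_tG_t=0$. For $x_i$ in fine cube $j$, define
$$\lambda_i^0(y)=-\frac{2m}{w}\psi_j(x_i)\sum_tG_t1\{y\in I_t\},\qquad S_j=\sum_{x_i\in\text{cube }j}\lambda_i^0(Y_i).$$
Let $\bar S_j$ be $S_j$ truncated to $[-1/2,1/2]$.

Under the reference law $\mathbf R_\chi$, draw $\theta$ as in Step 2 and draw $Y\sim P_\theta$. Then draw the $\xi_j$ independently with
$$P\{\xi_j=\pm1\mid Y,\theta\}=(1\pm\bar S_j)/2 .$$
These conditional probabilities do not involve $\theta$ or $\chi$. By Step 2, the laws of $(\xi,Y)$ under $\mathbf R_1$ and $\mathbf R_{-1}$ are $o(1)$ apart.

*Step 4: a valid mixture on one fine cube.* Fix $\chi$, $\theta$, a fine cube $j$, and $\xi_j$. On this cube, $\theta=lw$ with $(-1)^l=\chi$. For its design points, let
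$$P_i=N(lw-z_p,1),\qquad q_i=lw+\chi\xi_jm\psi_j(x_i),\qquad p_i=P_i((-\infty,q_i]).$$
Define $e_i$ by (7), and let
$$\lambda_i=\chi(p-p_i)\sum_tG_t\frac{1_{I_t}}{P_i(I_t)}.$$

For large $n$, we have $|q_i-lw|<w/4$, so $I_t$ lies below $q_i$ exactly when $t\le l$. Hence $e_i$ and $\lambda_i$ both have $P_i$-integral $p-p_i$ over $(-\infty,q_i]$ and integral zero over the line.

On the range involved, the density of $P_i$ is $\Phi'(z_p)[1+O(w)]$. It follows that
$$|e_i|\lesssim m,\qquad\lambda_i=\xi_j\lambda_i^0\,[1+O(w)].$$
With $\|\cdot\|_2$ denoting the norm in $L^2(\bigotimes_iP_i)$, this gives
$$\mathcal E:=\sum_i\|e_i\|_2^2\lesssim N_1m^2,\qquad\sum_i\|\lambda_i-e_i\|_2^2\lesssim\beta .$$

By (8), Lemma 8 applies to $P_i'=(1+e_i)P_i$ and $g_i=(\lambda_i-e_i)/(1+e_i)$. It yields a mixture of product laws with quantiles $q_i$. Let $D'$ be the density of this mixture with respect to $\bigotimes_iP_i$. Then $D'$ is within $O(n^{-2})$ in $L^1$ of
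$$D=\Bigl(1+\sum_ig_i\Bigr)\prod_i(1+e_i)=1+\sum_i\lambda_i+\sum_{|U|\ge2}\Bigl[\prod_{i\in U}e_i+\sum_{i\in U}(\lambda_i-e_i)\prod_{i'\in U\setminus\{i\}}e_{i'}\Bigr],$$
where $U$ ranges over sets of indices in the cube.

Terms with different $U$ are orthogonal. By the Cauchy–Schwarz inequality within each term, the last sum has squared norm at most a constant times
$$\sum_{t\ge2}\frac{\mathcal E^t}{t!}+\beta\sum_{t\ge1}\frac{(t+1)\mathcal E^t}{t!}\lesssim\beta N_1m^2 .$$

Each $\lambda_i-\xi_j\lambda_i^0$ is $O(m)$ and is supported on a set of probability $O(w)$. Therefore
$$\Bigl\|\sum_i\lambda_i-\xi_jS_j\Bigr\|_2^2\lesssim N_1m^2w+(N_1mw)^2 .$$

Since $\lambda_i$ is centered, $S_j$ has mean $O(N_1mw)=o(1)$. Its variance is $O(\beta)$, and its summands are $O(m/w)$. Bernstein's inequality and (8) give $\|S_j-\bar S_j\|_2^2=O(n^{-2})$.

Let $\Lambda=1+\xi_j\bar S_j$, so that $\Lambda\ge1/2$. Comparing $D'$ and $\Lambda$ through the positive part of $D$,
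$$\|\sqrt{D'}-\sqrt\Lambda\|_2^2\le2\|D'-D\|_1+4\|D-\Lambda\|_2^2\lesssim N_1m^2(\beta+w+N_1w^2)+n^{-2}. \tag{9}$$

*Step 5: the alternative law.* Under $\mathbf A_\chi$, draw $\theta$ as in Step 2 and draw the $\xi_j$ independently and uniformly. On each fine cube, independently, draw the data from the mixture in Step 4. Outside the fine cubes, use $P_\theta$. Given $\theta$, $\xi$, and the mixing variables, the data satisfy Assumption 1 with $q=\theta+\chi m\Psi$, and all errors have positive densities.

Given $\theta$, both $\mathbf A_\chi$ and $\mathbf R_\chi$ are products over the fine cubes and the remaining observations. On cube $j$, their densities for $\xi_j$ and the data are $D'$ and $\Lambda$, relative to a uniform sign and $\bigotimes_iP_i$.

Squared Hellinger distance is subadditive over products. By (8) and (9), the squared Hellinger distance between $\mathbf A_\chi$ and $\mathbf R_\chi$ is at most a constant times
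$$n^\nu(n^{-2\nu}+rn^{-\nu})+n^{-1}=o(1).$$

*Step 6: conclusion.* Apply the reduction to $Y$. Let $\mathcal S$ be the event in the theorem, and let $T=\langle\Psi,\tilde Y\rangle$.

By Assumption 2, $\|\Psi\|^2\asymp n^a$, and this norm does not depend on $\xi$. Hence $m\|\Psi\|\asymp n^{\nu/2}$. Under $\mathbf A_\chi$, the signs are uniform and independent of $\theta$, so
$$E\langle\theta,\Psi\rangle^2\lesssim J(N_1w)^2\asymp n^aN_1w^2=o(\|\Psi\|^2).$$

Condition on $\theta$, $\xi$, and the mixing variables, and take the ideal sample from (1). Given $\sigma^*$, the variable $\chi\langle\Psi,Y^*\rangle$ is normal with mean $m\|\Psi\|^2+\chi\langle\theta,\Psi\rangle$. When $\max_{x_i\in\mathcal W}\sigma_i^*\le n^{\nu/4}$, its standard deviation is at most $n^{\nu/4}\|\Psi\|$. The ratio of the mean to this bound tends to infinity in probability. Thus
$$\mathbf A_\chi\{\mathcal S,\ \chi T\le0\}\le\delta+o(1),\qquad\chi=\pm1 .$$

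By Step 5, the same bounds hold under $\mathbf R_\chi$. These events depend only on $(\xi,Y)$ and the independent randomization of the reduction. By Step 3, both bounds therefore hold under $\mathbf R_1$. Adding them,
$$\mathbf R_1(\mathcal S)\le\mathbf R_1\{\mathcal S,\,T\le0\}+\mathbf R_1\{\mathcal S,\,T\ge0\}\le2\delta+o(1).$$
Finally, $\mathbf R_1(\mathcal S)$ is an average of $P_\theta(\mathcal S)$ over functions $\theta\in\mathcal F$. ∎
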